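\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\def\eps{\varepsilon}
\def\x{{\bf x}}
\def\rr{{\bf r}}
\def\D{{\cal D}}
\def\K{{\cal K}}
\def\Y{{\cal Y}}
\def\tom{\tilde\omega}

\begin{document}

\title{ANISOTROPIC EXPONENTS OF THE RAPID-CHANGE MODEL TO ALL ORDERS IN
$\eps$:\\ SECOND ORDER IN $1/d$ AND THE ROUNDING OF SATURATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inertial-range exponents $\zeta_{n,p}$ of a passive scalar in the
rapid-change model are calculated for large space dimension $d$, without
expanding in the roughness exponent $\eps$ of the velocity. Here $n$ is the
order of the structure function and $p$ is the rank of the anisotropic sector.
For fixed $n$ and $p$ a closed expression is obtained through order $1/d^2$,
for incompressible and compressible flows. It sums the $\eps$ series, of which
three terms were known. For $n$ and $p$ of order $d$ the exponents are found
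through order $d^0$, which gives the fluctuation correction to the instanton
result. This correction has a pole at the order $n_c$ where the instanton
exponents saturate. A saddle-point treatment of the mode responsible for the
pole shows that beyond $n_c$ the exponents keep growing, by a term of order
$\sqrt d$ determined by a quartic oscillator. The hierarchy of the sectors, the
order at which the odd ratios begin to diverge, and the effect of
compressibility follow for any $0<\eps<2$. All results are formal asymptotic
expansions at large $d$.
\end{abstract}

\maketitle

A scalar mixed by a turbulent flow remembers how it was stirred. When a mean
gradient is imposed, its normalized odd moments do not die out at small scales
in the way the cascade picture requires \cite{Sreeni}. This memory can be
calculated in Kraichnan's rapid-change model \cite{Kraich}, where the velocity
is Gaussian and white in time and its structure function grows as $r^\eps$;
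see the review \cite{FGV}. Each order $n$ and each angular rank $p$ has its own
universal exponent $\zeta_{n,p}$.

The isotropic exponents were first found to order $\eps$ \cite{GK} and to order
$1/d$ \cite{CFKL}. The third-order function was studied in
Refs.~\cite{Pumir}, and general $n$ and $p$ were treated to order $\eps$ in
Refs.~\cite{Aniso}. From the first-order formula, Antonov's review \cite{Toy}
drew three conclusions: the exponents increase with the rank, the high odd
ratios diverge at small scales, and compressibility strengthens the anisotropy.
The $\eps$ expansion has since been carried to two loops for compressible flows
\cite{AAV,AH} and to three loops for incompressible ones \cite{three}. The last
paper also gives the coefficient of $1/d^2$, but only through order $\eps^3$.

High orders were reached by Balkovsky and Lebedev \cite{BL}. Their instanton
gives, in the isotropic sector and to leading order in $d$, a parabola for
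$n<n_c=(2-\eps)d/2\eps$ and a constant for $n>n_c$. They point out that their
calculation does not determine the corrections, because the fluctuations about
the instanton are unknown.

Below these corrections are calculated, in the anisotropic sectors as well and
with the full dependence on $\eps$. The main result is Eq.~(\ref{main}), which
holds for $n,p\sim d$ and $n<n_c$. It yields the complete $1/d^2$ term at fixed
order, Eq.~(\ref{fixed}). The region $n\ge n_c$ is described by
Eqs.~(\ref{uniform}) and (\ref{plateau}). To our knowledge these expressions
are new. The variables $r^{2-\eps}$ and the bare zero modes that we start from
are those of Refs.~\cite{CFKL,BL}, and a many-body view of high-order zero
modes was proposed in Ref.~\cite{Dombre}. As in the works just quoted, the
calculation is a formal asymptotic expansion, and remainders are not bounded
rigorously. The region $n\ge n_c$ needs one further assumption, stated where it
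is used.

The fluctuation $\theta$ of a tracer about the mean profile ${\bf h}\cdot\x$
obeys
\begin{equation}
\partial_t\theta+v_i\partial_i\theta=D_{\rm m}\partial^2\theta-{\bf h}\cdot{\bf v},
\qquad
\langle v_i(t,\x)v_j(t',\x')\rangle=\delta(t-t')\,
[K\delta_{ij}-S_{ij}(\x-\x')],
\end{equation}
where $D_{\rm m}$ is the molecular diffusivity. In the inertial range, with a
suitable unit of time,
\begin{equation}
S_{ij}(\rr)=r^\eps\Big(\delta_{ij}-\beta\,\frac{r_ir_j}{r^2}\Big),\qquad
\beta=\frac{\eps(1-\alpha)}{d-1+\alpha+\eps}.
\label{S}
\end{equation}
The parameter $\alpha\ge0$ is the weight of the longitudinal projector in the
velocity spectrum, as in Ref.~\cite{Toy}, and $\alpha=0$ is the incompressible
case. We keep $\eps$ and $\alpha$ fixed as $d\to\infty$, so that
$\beta=O(1/d)$.

The $p$th Legendre component of
$S_n(\rr)=\langle[\theta(\x+\rr)-\theta(\x)]^n\rangle$ scales as
$r^{\zeta_{n,p}}$. In the notation of Ref.~\cite{Toy},
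$\zeta_{n,p}=n+\Delta[n,p]$. As usual \cite{FGV}, $\zeta_{n,p}$ is identified
with the degree of the leading symmetric zero mode of rank $p$ of the operator
\begin{equation}
L=-\sum_{a<b}S_{ij}(\rr_{ab})\,\partial_{ai}\partial_{bj},\qquad
\rr_{ab}=\x_a-\x_b,
\end{equation}
that depends on all $n$ points. Terms independent of one of the points drop out
of $S_n$, and $L$ preserves this property. We therefore discard such terms
throughout. We take $n=2k+p$ with $k\ge0$ and abbreviate
\begin{equation}
\gamma=2-\eps,\quad s=\frac{\eps}{\gamma},\quad
\D=d-\eps-\beta(1-\eps),\quad g=\frac{\gamma}{\D},\quad
n_c=\frac{1}{gs(s+1)}=\frac{\gamma\D}{2\eps},
\end{equation}
\begin{equation}
\sigma=\frac{n}{n_c},\quad \tau=\frac pn,\quad
\nu=\frac{2k}{n_c}=\sigma(1-\tau),\quad \mu=\frac{p}{n_c}=\sigma\tau,\quad
G=(1-\tau)(2s+1+\tau).
\end{equation}

The zero mode is sought as a function $\Phi$ of $u_{ab}=r_{ab}^\gamma$ and
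$y_a={\boldsymbol\ell}\cdot\x_a$, where ${\boldsymbol\ell}$ is a complex vector
with ${\boldsymbol\ell}^2=0$. It has degree $p$ in $y$ and some degree $\kappa$
in $u$, so that $\zeta_{n,p}=p+\gamma\kappa$. One has $Ly_a=0$ and
$Lu_{ab}=\gamma\D$. Define a symmetric bracket by
$\gamma\D\,\{X,X'\}=L(XX')-XLX'-X'LX$. The chain rule gives
\begin{equation}
\frac{L}{\gamma\D}=\sum_{a<b}\frac{\partial}{\partial u_{ab}}+V,\qquad
V=\frac12\sum_{X,X'}\{X,X'\}\,\partial_X\partial_{X'},
\end{equation}
where $X$ and $X'$ run over all the $u$'s and $y$'s. This identity does not
require the variables to be independent, so $n$ may exceed $d$.

At large $d$ all distances in a separating cluster become nearly equal. We
therefore put $u_{ab}=1+\omega_{ab}$ and expand in $\omega$. Subtracting
Euler's relation $\sum(1+\omega)\,\partial_\omega\Phi=\kappa\Phi$ from
$L\Phi/\gamma\D=0$ gives an eigenvalue problem,
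\begin{equation}
(-N+V)\,\Phi=-\kappa\,\Phi,\qquad
N=\sum_{a<b}\omega_{ab}\frac{\partial}{\partial\omega_{ab}}.
\label{eig}
\end{equation}
The lowest solution of Eq.~(\ref{eig}) is indeed a zero mode, since otherwise
$L\Phi$ would be a solution with $\kappa$ lowered by one.

We set aside the terms of the bracket proportional to $\beta$ and add them
later. Let $\Box f=f_{14}+f_{23}-f_{13}-f_{24}$, and let $y_{12}=y_1-y_2$, with
the same convention for other one-point quantities. From $r^\eps=u^s$,
$r^2=u^{s+1}$ and $2\,\rr_{12}\cdot\rr_{34}=\Box r^2$ one finds
\begin{equation}
\{\omega_{12},\omega_{34}\}=\frac g2\,(u_{12}u_{34})^{-s}\,\Box u^{s+1}\,\Box u^s,
\qquad
\{\omega_{12},y_3\}=\frac g2(s+1)\,u_{12}^{-s}\,y_{12}\,(u_{23}^s-u_{13}^s),
\label{br}
\end{equation}
and $\{y_1,y_2\}=0$. Coinciding labels are allowed here, with $u_{aa}=0$. For
distinct labels,
\begin{equation}
\{\omega_{12},\omega_{34}\}=\frac{(\Box\omega)^2+B_4+\dots}{2n_c},\qquad
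\{\omega_{12},y_3\}=\frac{y_{12}\,(\omega_{23}-\omega_{13}+B_3+\dots)}{2n_c},
\label{far}
\end{equation}
where
\begin{align*}
B_4&=-s(\omega_{12}+\omega_{34})(\Box\omega)^2+(s-\tfrac12)\,\Box\omega\,\Box\omega^2,\\
B_3&=-s\,\omega_{12}(\omega_{23}-\omega_{13})+\tfrac12(s-1)(\omega_{23}^2-\omega_{13}^2).
\end{align*}
For shared labels,
\begin{gather}
\{\omega_{12},\omega_{12}\}=2g(1+\omega_{12}),\qquad
\{\omega_{12},y_1\}=\tfrac12g(s+1)\,y_{12},\nonumber\\
\{\omega_{12},\omega_{13}\}=\tfrac12g\,[1+(s+1)(\omega_{12}+\omega_{13})
-(2s+1)\,\omega_{23}+\dots].
\label{near}
\end{gather}

A symmetrized monomial can be drawn as a graph, with a line for each
$\omega_{ab}$ and a mark for each $y_a$. Graphs with a bare vertex are the
terms that we discard. The remaining ones are products of connected graphs, in
which all labels are summed over and are distinct. Call
\[
(\text{lines})-\tfrac12(\text{vertices})+\tfrac12(\text{marks})
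\]
the excess of a graph. Only two connected graphs have zero excess,
$w=\sum_{a\ne b}\omega_{ab}$ and $Y=\sum_ay_a$. All others have positive
excess and will be called excited. At $d=\infty$ the lowest solution is
$w^kY^p$.

It is convenient to normalize with $w$ and $Y$. We write
$\int_a\equiv w^{-1/2}\sum_a$, and $\int$ without a subscript acts on all
labels present. We also put
\begin{equation}
q_1=\int_2\omega_{12},\qquad \eta_1=\frac{w^{1/2}y_1}{Y},\qquad
\text{so that}\quad \int_1 1=0,\quad \int q=\int\eta=1.
\end{equation}
Let $\Phi=e^\Sigma$ with $\Sigma=k\ln w+p\ln Y+\Psi$, where $\Psi$ is a power
series in the normalized excited graphs with no constant term. Then
Eq.~(\ref{eig}) reads
\begin{equation}
-\kappa=-N\Sigma+\tfrac12\{\Sigma,\Sigma\}+V\Sigma .
\label{HJ}
\end{equation}
Different factors carry different labels, so $\{\Sigma,\Sigma\}$ involves only
Eq.~(\ref{far}). In particular, it never lowers the excess.

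Now let $k$ and $p$ be of order $d$. The first two terms on the right of
Eq.~(\ref{HJ}) are of order $d$ and determine the leading part of $\Psi$. The
last term is of order one. To find $\kappa$ we evaluate Eq.~(\ref{HJ}) at the
point where all excited graphs vanish, marked by the subscript $0$. There
$\Psi$ drops out of the first two terms, and Eq.~(\ref{far}) gives
$\{w,w\}_0=2w^2/n_c$ and $\{w,Y\}_0=wY/n_c$. Hence
\begin{equation}
\kappa=k-\frac{k(k+p-1)}{n_c}-(V\Psi)_0 .
\label{kappa}
\end{equation}
Only the leading part of $\Psi$ is needed in the last term.

The operator $V$ lowers the excess only by acting inside one connected graph,
through Eq.~(\ref{near}), and then by at most two. So we need only the terms
$\Psi_1$ and $\Psi_2$ that are linear in the excited graphs and have excess one
and two. Products of excited graphs do not feed back into these terms, and we
drop them from now on. At leading order, Eq.~(\ref{HJ}) gives
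\begin{equation}
\K\Psi_1+J_1=0,\qquad \K\Psi_2+J_2=0 .
\label{levels}
\end{equation}
Here $\K$ is the part of $-N+\{k\ln w+p\ln Y,\,\cdot\,\}$ that preserves the
excess, and $J_1$, $J_2$ collect the remaining terms of
$\frac12\{\Sigma,\Sigma\}$.

The operator $\K$ is of first order, and we denote its action by a dot. From
Eq.~(\ref{far}) and $\int_{34}(\Box\omega)^2=-2q_{12}^2$ one obtains
\[
\dot\omega_{12}=-\omega_{12}-\tfrac12q_{12}(\nu q_{12}+\mu\eta_{12}),\qquad
\dot y_1=\tfrac12\nu\,Yw^{-1/2}q_1 .
\]
It follows that $\dot w=(\sigma-1)w$, $\dot Y=\nu Y/2$, and
\[
\dot q=\tfrac12(\sigma-1)q+\tfrac12\mu(\eta-q),\qquad
\dot\eta=\tfrac12(\sigma-1)\eta-\tfrac12\nu(\eta-q).
\]
In $\dot q$ we have omitted a constant, an excited graph, which generates only
products. These equations become diagonal in the variables
\begin{equation}
z=(1-\tau)q+\tau\eta,\qquad \lambda=\tau(\eta-q),\qquad
\tom_{12}=\omega_{12}+\tfrac12z_{12}^2-z_{12}\lambda_{12}.
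\end{equation}
Namely,
\begin{equation}
\dot z=\tfrac12(\sigma-1)z,\qquad \dot\lambda=-\tfrac12\lambda,\qquad
\dot{\tom}=-\tom,
\label{rates}
\end{equation}
and each $\int_a$ adds the rate $(1-\sigma)/2$. Note that $q=z-\lambda$,
$\int z=1$ and $\int\lambda=0$, and that $\int_2\tom_{12}$ is an excited graph
independent of the label $1$.

The source of excess one is
\begin{equation}
J_1=\frac{k\nu}{8}\int B_4+\frac{k\mu}{2}\int\eta_{12}B_3
=k\sigma\Big(\frac{2s-1-\tau}{4}\int\omega_{12}^2
-s\int z_1\omega_{12}q_2+s\int zq^2\Big).
\end{equation}
It is a combination $J_1=k\sigma\sum_ic_iW_i$ of six eigenvectors,
$\K W_i=-\Gamma_iW_i$:
\begin{equation}
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c|c}
\quad W_i & \Gamma_i & c_i & v_i=(VW_i)_0/g\\ \hline
W_1=\int\tom_{12}^2 & 1+\sigma & (2s-1-\tau)/4 & -2s\\
W_2=\int z_1\tom_{12}z_2 & 1 & -(1+\tau)/2 & \;-2s+s\tau-(1+\tau^2)/2\\
W_3=\int z_1\tom_{12}\lambda_2\; & \;1+\sigma/2\; & 1+\tau-s & s\tau/2\\
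W_4=\int z^3 & 1-\sigma & (2s+1+\tau)/2 & -3G/2\\
W_5=\int z^2\lambda & 1-\sigma/2 & \;-3(s+1+\tau)/2\; & \tau(s+\tau)\\
W_6=\int z\lambda^2 & 1 & 1+\tau & \tau^2/2
\end{array}
\label{table}
\end{equation}
The rates $\Gamma_i$ are read off Eq.~(\ref{rates}). The coefficients $c_i$
follow from the identities
\begin{gather}
\int z_1\omega_{12}z_2=W_2-W_4+2W_5,\qquad
\int z_1\omega_{12}\lambda_2=W_3-\tfrac12W_5+W_6,\nonumber\\
\int\omega_{12}^2=W_1+2W_2-4W_3-2W_4+6W_5-4W_6 .
\label{conv}
\end{gather}

The last column follows from Eq.~(\ref{near}). For two legs at the same vertex
it gives $\{q,q\}_0=-g(2s+1)/2$, $\{q,\eta\}_0=-g(s+1)/2$ and
$\{\eta,\eta\}_0=0$, that is,
\begin{equation}
\{z,z\}_0=-\tfrac12gG,\qquad \{z,\lambda\}_0=\tfrac12g\tau(s+\tau),\qquad
\{\lambda,\lambda\}_0=\tfrac12g\tau^2 .
\label{legs}
\end{equation}
This fixes $v_4$, $v_5$ and $v_6$. On the three left-hand sides of
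Eq.~(\ref{conv}), the operation $(V\,\cdot\,)_0$ gives $g(s+1)$, $0$ and $2g$,
which fixes the other three. Thus
\begin{equation}
\Psi_1=k\sigma\sum_i\frac{c_i}{\Gamma_i}W_i,\qquad
(V\Psi_1)_0=kg\sigma\sum_i\frac{c_iv_i}{\Gamma_i}.
\label{Psi1}
\end{equation}

There is no need to find $\Psi_2$ itself. On a graph $W$ of excess two,
$(V\,\cdot\,)_0$ contracts two lines with the constant terms of
Eq.~(\ref{near}), and the rest of the graph must fall apart into $w$'s and
$Y$'s. This can be written as an average. Substitute
\begin{equation}
\omega_{ab}=\chi_a\chi_b+f_a+f_b+e_{ab},\qquad y_a=\chi_a,\qquad w=Y=1 .
\label{subst}
\end{equation}
Here $\chi_a^2=0$, and $\int_a$ extracts the coefficient of $\chi_a$. The $f_a$
and $e_{ab}=e_{ba}$ are independent centered Gaussian variables with variances
$g/4$ and $g/2$. If a bar denotes their average, then $(VW)_0=2\overline W$.

A line that ends at a vertex with nothing else on it must supply the $\chi$ of
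that vertex. Therefore $q_a=\eta_a=z_a=\chi_a$, $\lambda_a=0$ and
$\tom_{ab}=f_a+f_b+e_{ab}$. The only graphs that survive the average have two
factors $\tom$ and one $z$ at each vertex. By Eq.~(\ref{rates}) they all decay
at rate $2$, so $\overline{\K W}=-2\overline W$. With Eq.~(\ref{levels}) this
gives
\begin{equation}
(V\Psi_2)_0=\overline{J_2}.
\end{equation}

The source $J_2$ has three parts. The first is the excess-two term of
$k^2\{w,w\}/2w^2+kp\{w,Y\}/wY$. For the noise alone, to order $g$,
\[
\overline{\prod u^{\,j}}=1+\frac g2\sum_{\rm lines}j(j-1)
+\frac g4\sum_{\text{adjacent pairs}}jj' .
\]
In the first bracket of Eq.~(\ref{br}), the four $\chi$'s can come from the
lines $12$ and $34$, which gives $s^3(s+1)\overline{(\Box e)^2}=2gs^3(s+1)$.
They can also come from two opposite lines of the box, which gives $4s(s+1)$
times $\overline{u_{14}^su_{23}^{s-1}u_{12}^{-s}u_{34}^{-s}}=1+g(s^2-s/2+1)$.
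The bracket $\{w,Y\}$ reduces to
$\overline{u_{23}^{s-1}u_{12}^{-s}}/n_c$. Keeping the terms of excess two,
\begin{equation}
\overline{J_2^{(1)}}=kg\Big[\frac\nu4(3s^2-s+2)+\frac\mu4(3s^2-3s+4)\Big].
\label{J21}
\end{equation}

The second part is the change of $\Psi_1$ under the excess-raising terms of
the drift,
\begin{equation}
\delta\omega_{12}=\frac\nu4\int_{34}B_4+\frac\mu2\,\eta_{12}\int_3B_3,\qquad
\delta q_1=\int_2\delta\omega_{12},\qquad
\delta\eta_3=\frac\nu4\int_{12}\eta_{12}B_3 .
\label{drift}
\end{equation}
Under the substitution (\ref{subst}) the variations of $W_4$, $W_5$ and $W_6$
vanish, and
\begin{equation}
\delta W_1=2\int e_{12}\,\delta\omega_{12},\qquad
\delta W_2=\int\chi_1\chi_2\,\delta\omega_{12}+2\int f_1\,\delta z_1,\qquad
\delta W_3=\int f_1\,\delta\lambda_1 .
\label{var}
\end{equation}
Using $\Box\omega=-\chi_{12}\chi_{34}+\Box e$ and
$\chi_{12}^2=-2\chi_1\chi_2$, one finds the following averages of
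$\int(\text{row})\times(\text{column})$, in units of $g/4$:
\[
\begin{array}{c|cccc}
 & \;\chi_1\chi_2\; & \;e_{12}\; & f_1 & f_3\\ \hline
B_4 & -8s & -8s & -2 & -2\\
\eta_{12}B_3\; & 0 & -4s & \;-(s+1)\; & 2(s-1)
\end{array}
\]
Hence $\overline{\delta W_1}$, $\overline{\delta W_2}$ and
$\overline{\delta W_3}$ equal $-4s$, $-G$ and $\tau(s+\tau)/2$ in units of
$g\sigma/4$, and
\begin{equation}
\overline{J_2^{(2)}}=\frac{kg\sigma^2}{4}\Big[-\frac{s(2s-1-\tau)}{1+\sigma}
+\frac{(1+\tau)G}{2}+\frac{\tau(s+\tau)(1+\tau-s)}{2+\sigma}\Big].
\label{J22}
\end{equation}

The third part is $\frac12\{\Psi_1,\Psi_1\}$. The factors $e_{12}$ and $f_1$
in Eq.~(\ref{var}) find no partner in the leading terms of Eq.~(\ref{far}), so
only the term $\chi_1\chi_2\,\delta\omega_{12}$ contributes. Its coefficient in
$\delta\Psi_1$ is $-km$, where $m=\sigma(1+\tau)/2=(k+p)/n_c$. Therefore
\begin{equation}
\overline{J_2^{(3)}}=\frac{k^2m^2}{4n_c}\,\overline{(\Box e)^2}
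=\frac{kg\sigma^3}{16}(1-\tau)(1+\tau)^2 .
\label{J23}
\end{equation}
The sum of Eqs.~(\ref{Psi1}), (\ref{J21}), (\ref{J22}) and (\ref{J23}) is
\begin{equation}
(V\Psi)_0=kg\Big(-\frac s4\big[(13s+7)\nu+9(s+1)\mu\big]+\sigma^2\Y\Big),
\label{VPsi}
\end{equation}
where
\begin{align}
\Y={}&-\frac{3(1-\tau)(2s+1+\tau)^2}{4(1-\sigma)}
-\frac{3\tau(s+\tau)(s+1+\tau)}{2(2-\sigma)}
+\frac{s(2s-1-\tau)}{4(1+\sigma)}\nonumber\\
&+\frac{\tau(s-\tau)(s-1-\tau)}{4(2+\sigma)}
+\frac{(1-\tau^2)(2s+1+\tau)}{8}
+\frac{\sigma(1-\tau)(1+\tau)^2}{16}.
\label{Y}
\end{align}

We now restore the $\beta$ terms of the bracket. They are of order $1/d^2$, so
they enter only once, through $\frac12\{\Sigma,\Sigma\}_0$. This amounts to the
substitution (\ref{subst}) without noise, for which
\[
\delta\Sigma=k\int(1-m\chi_1\chi_2)\,\delta\omega_{12}+p\int\delta y_1 .
\]
Graphs of higher excess do not contribute, because their variations contain
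too many $\chi$'s. After symmetrization in the labels, Eq.~(\ref{S}) gives
\begin{gather*}
\{\omega_{12},\omega_{34}\}_\beta=-\frac{4g\beta\,
(\rr_{12}\cdot\rr_{14})(\rr_{34}\cdot\rr_{14})}{(u_{12}u_{34})^s\,u_{14}},\\
\{\omega_{12},y_3\}_\beta=\frac{2\beta\,(\rr_{12}\cdot\rr_{13})\,y_{13}}
{\D\,u_{12}^s\,u_{13}},\qquad
\{y_1,y_2\}_\beta=\frac{\beta\,y_{12}^2}{\gamma\D\,u_{12}},
\end{gather*}
where $2\,\rr_{12}\cdot\rr_{13}=u_{12}^{s+1}+u_{13}^{s+1}-u_{23}^{s+1}$. The
three brackets change $\kappa$ by
\[
\frac{g\beta k^2}{2}\big[(1-m)^2+(s+1)^2\big]
+\frac{\beta kp}{\D}(2+s-m)+\frac{\beta p^2}{\gamma\D}
=\frac{\beta}{2\gamma\D}\Big(\big[p+\gamma k(1-m)\big]^2+n^2\Big).
\]

Finally we insert Eq.~(\ref{VPsi}) into Eq.~(\ref{kappa}), add this term, and
use $\D=d-\eps+O(1/d)$. For $d\to\infty$ at fixed $\sigma<1$ and
$0\le\tau\le1$ the result is
\begin{align}
\zeta_{n,p}={}&\zeta^{(0)}+\frac{2\eps k}{d}
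+\frac{\eps^2k}{\gamma d^2}\big[(10+8\eps)k+(5+2\eps)p\big]\nonumber\\
&+\frac{\eps(1-\alpha)}{2d^2}\big[(\zeta^{(0)})^2+n^2\big]
-\frac{\gamma^2k\sigma^2}{d}\,\Y+O(1/d),
\label{main}
\end{align}
where
\[
\zeta^{(0)}=p+\gamma k-\frac{2\eps\,k(k+p)}{d}.
\]
The term $\zeta^{(0)}$ is of order $d$, and for $p=0$ it is the parabola of
Ref.~\cite{BL}. The other displayed terms are of order one.

The same calculation gives the expansion at fixed $k$ and $p$. By the power
counting used for Eq.~(\ref{HJ}), the coefficient of $d^{-j}$ is a polynomial
of degree at most $j+1$ in $k$ and $p$. Equation (\ref{main}) contains its
parts of degree $j+1$ and $j$, for every $j$. For $j=2$ only the linear part
is missing, and it is fixed by the exact values $\zeta_{0,0}=0$,
$\zeta_{1,1}=1$ and $\zeta_{2,0}=\gamma$. Hence
\begin{align}
\zeta_{n,p}={}&p+\gamma k-\frac{2\eps}{d}\,k(k+p-1)
+\frac{\eps^2k}{\gamma d^2}\big[(10+8\eps)(k-1)+(5+2\eps)p\big]\nonumber\\
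&+\frac{\eps(1-\alpha)}{d^2}\Big[\frac{\gamma^2+4}{2}\,k(k-1)
+(\gamma+2)\,kp+p(p-1)\Big]+O(d^{-3}).
\label{fixed}
\end{align}

These formulas can be tested against the renormalization group, which we have
not used. To order $\eps$, Eq.~(\ref{fixed}) reproduces the large-$d$
expansion of the formula of Ref.~\cite{Toy} for every $\alpha$. To order
$\eps^2$, Eqs.~(\ref{fixed}) and (\ref{main}) give the coefficient
\[
\frac{3+2\alpha}{4}\Big[\frac{(n-2)(n-p)}{d^2}+\frac{n(n^2-p^2)}{d^3}\Big],
\]
up to terms of order $n^2/d^3$ and $n^3/d^4$. This is the large-$d$ form of
the two-loop result, Eq.~(27) of Ref.~\cite{AH}. The cubic term tests the
function $\Y$. To order $\eps^3$ and for $\alpha=0$, Eq.~(\ref{fixed}) gives
\[
\frac{n-p}{d^2}\Big[\frac74(n-2)-\frac58\,p\Big],
\]
in agreement with the numerically evaluated three-loop coefficients of
Ref.~\cite{three}. All higher loops are predictions: for $j\ge4$ and any
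$\alpha$, the coefficient of $\eps^j/d^2$ is
\begin{equation}
2^{2-j}\,k\big[13(k-1)+\tfrac92\,p\big].
\end{equation}

One more test involves all orders in $\sigma$. In the $\eps$ expansion the rank
enters only through the Casimir eigenvalue $p(p+d-2)$, a symmetry that is not
visible in our variables. It holds for the $\beta$ term, which depends on $p$
only through $\zeta^{(0)}$. For the other terms it requires that
\[
(\sigma-\mu)\,\frac{(V\Psi)_0}{kg}+s^2\mu
\]
be invariant under $\mu\to-2s-\mu$ at fixed $\sigma$. On multiplying out
Eq.~(\ref{VPsi}), this expression does turn out to be a quadratic polynomial in
$\mu(\mu+2s)$.

We turn to the pole of Eq.~(\ref{Y}) at $\sigma=1$. Its position does not
depend on the rank, and Eq.~(\ref{rates}) shows its origin. The variable $z$
stops relaxing, so all the graphs $\int z^j$ become slow, while $\lambda$ and
$\tom$ still decay at finite rates. For $n\ge n_c$ and $p<n_c$ we therefore set
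$\lambda=\tom=0$, that is, $\omega_{ab}=-z_{ab}^2/2$ and $y_a\propto z_a$. It
will turn out that $z^2\lesssim d^{-1/2}$, so the fast variables feed back on
$\kappa$ only at order one, as they did above. The $\beta$ terms are also of
order one.

Let $E=\sum_az_a\,\partial/\partial z_a$, so that $N=(E-p)/2$. The leading
terms of Eq.~(\ref{far}) become
$\{\omega_{12},\omega_{34}\}=2\omega_{12}\omega_{34}/n_c$ and, up to a common
shift of the $y$'s, $\{\omega_{12},y_3\}=\omega_{12}y_3/n_c$. They give
$V=N(N+p)/n_c+O(1)$, and hence
\begin{equation}
-N+V\simeq\frac{(E-n_c)^2-(n_c-p)^2}{4n_c}.
\label{dil}
\end{equation}
The saddle point below has $E\simeq n_c$. The drift is then that of
$\sigma=1$, and from here on $\tau=p/n_c$.

Two terms of relative order $d^{-1/2}$ must be added to Eq.~(\ref{dil}). One
is the independent diffusion of each $z_a$, given by Eq.~(\ref{legs}). The
other is the drift (\ref{drift}), whose cubic terms are
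\[
\delta q=\tfrac14\big[(1-\tau)(2s+1)+\tau(3s+1)\big]z^3,\qquad
\delta\eta=\tfrac14(1-\tau)(1-s)\,z^3,\qquad
\delta z=\tfrac14Gz^3 .
\]
The same cubic drift accounts for the source term $kc_4W_4=n_cGW_4/4$. The
other contributions of this order contain either an even moment, which vanishes
on the odd solution found below, or the factor $E-n_c\ll n_c$. With
$z=ig^{1/4}\xi$, which makes $\omega_{ab}$ positive for real $\xi$, the
operator becomes
\begin{equation}
\frac{(E-n_c)^2-(n_c-p)^2}{4n_c}
+\varrho\sum_{a=1}^n\Big(\frac{\partial^2}{\partial\xi_a^2}
-\xi_a^3\frac{\partial}{\partial\xi_a}\Big),\qquad
\varrho=\frac{G\sqrt g}{4}.
\label{eff}
\end{equation}

This is a mean-field problem for $n\gg1$ particles. We write
\[
\frac{(E-n_c)^2}{4n_c}=\max_A\big[-\varrho A(E-n_c)-n_c\varrho^2A^2\big]
\]
and treat $A$ by the saddle-point method. We assume here that the
time-independent saddle point, which continues the solution for $n<n_c$,
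remains the dominant one. At fixed $A$ the particles are independent.
Constants are discarded, so each particle contributes $-\varrho\Lambda(A)$,
where $\Lambda(A)$ is the lowest nonzero eigenvalue in
\begin{equation}
-\phi''+(A\xi+\xi^3)\,\phi'=\Lambda(A)\,\phi,\qquad-\infty<\xi<\infty .
\end{equation}
The corresponding eigenfunction is odd. We obtain
\begin{equation}
\zeta_{n,p}=p+\frac{\gamma(n_c-p)^2}{4n_c}
+\gamma n_c\min_A\Big(\varrho\,[\sigma\Lambda(A)-A]+\varrho^2A^2\Big)+O(1).
\label{uniform}
\end{equation}

For large $A$ one has $\Lambda\simeq A+3/A$. If $\sigma<1$, the minimum lies at
$\varrho A\simeq(1-\sigma)/2$. Equation (\ref{uniform}) then returns
$\zeta^{(0)}$ plus $3\gamma ngG^2/[8(1-\sigma)]$, which is exactly the pole term
of Eq.~(\ref{main}). The pole is cut off in the window
$|1-\sigma|\sim d^{-1/3}$. At $\sigma=1$ the last term of Eq.~(\ref{uniform})
equals $3\gamma n_c(3\varrho^2/2)^{2/3}$, which is of order $d^{1/3}$.

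For $\sigma>1$ the minimum lies at $A\sim1$, and
\begin{equation}
\zeta_{n,p}=p+\frac{\gamma(n_c-p)^2}{4n_c}
+\frac{\gamma^{5/2}G}{8\eps}\,\sqrt d\;\psi(\sigma)+O(1),\qquad
\psi(\sigma)=\min_A[\sigma\Lambda(A)-A].
\label{plateau}
\end{equation}
Since $\Lambda>\max(A,0)$, the function $\psi$ is positive. As a minimum of
increasing linear functions of $\sigma$, it is increasing and concave. For
$\sigma\to1$ it behaves as $2\sqrt{3(\sigma-1)}$. For large $\sigma$ the
minimum moves to negative $A$, where $\ln\Lambda\simeq-A^2/4$ is set by the
barrier of a double well, and $\psi\simeq2\sqrt{\ln\sigma}$. The plateau of
Ref.~\cite{BL} is thus flat only at leading order in $d$.

We can now return to the restoration of isotropy, with $\eps$ no longer small.
Equations (\ref{main}) and (\ref{plateau}) give the spacing of neighboring
sectors:
\begin{equation}
\zeta_{n,p+2}-\zeta_{n,p}\simeq\eps\Big(1+\frac{2p}{d}\Big)\times
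\begin{cases}
1, & n<n_c,\\
1-\sqrt{\gamma/d}\;\psi(n/n_c), & n>n_c,
\end{cases}
\label{gap}
\end{equation}
with corrections of order $1/d$. For the second line we used
$G=2s+1-\tau(\tau+2s)$. The hierarchy of Ref.~\cite{Toy} therefore holds at
large $d$ for every $\eps$, and it survives the onset of saturation. The odd
exponents level off above the even ones, by $\eps/2$ at leading order. Beyond
$n_c$ the sectors slowly approach one another.

The odd ratios $R_n=S_n/S_2^{n/2}$ scale with the exponent
$\zeta_{n,1}-n\gamma/2$. For the skewness, Eq.~(\ref{fixed}) gives
\begin{equation}
\zeta_{3,1}-\frac{3\gamma}{2}=\frac\eps2-\frac{2\eps}{d}
+\frac{1}{d^2}\Big[\frac{\eps^2(5+2\eps)}{2-\eps}
+\eps(1-\alpha)(4-\eps)\Big]+O(d^{-3}).
\end{equation}
For general odd $n$ the exponent changes sign at $n\sim\sqrt d$, where the
terms omitted in Eq.~(\ref{fixed}) are of order $d^{-3/2}$. The ratio $R_n$
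diverges at small scales when
\begin{equation}
(n-1)^2>d+\frac{\eps(5+4\eps)}{2-\eps}
+(1-\alpha)\Big(2-\eps+\frac{\eps^2}{4}\Big)+O(d^{-1/2}).
\label{threshold}
\end{equation}
By Eqs.~(\ref{main}) and (\ref{uniform}), the divergence persists at all higher
orders $n=O(d)$. For $\alpha=0$ and $\eps\to0$ the right-hand side reduces to
the value $d+2$ of Ref.~\cite{Toy}. For the Kolmogorov value $\eps=4/3$ it is
$d+196/9$. A smoother velocity thus postpones the divergence to higher orders,
an effect that is absent at one loop.

Compressibility enters Eq.~(\ref{main}) through a single term. For $n<n_c$ and
both $n$ and $p$ of order $d$, it gives
\begin{equation}
\frac{\partial\zeta_{n,p}}{\partial\alpha}\simeq
-\frac{\eps}{2d^2}\big[(\zeta^{(0)})^2+n^2\big]<0,\qquad
\frac{\partial^2\zeta_{n,p}}{\partial p\,\partial\alpha}\simeq
-\frac{\eps^2}{2d^2}\Big(1+\frac{2p}{d}\Big)\zeta^{(0)}<0,
\end{equation}
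where the derivative in $p$ is taken at fixed $n$. Compressibility lowers the
exponents, brings the sectors closer together, and by Eq.~(\ref{threshold})
makes the odd ratios diverge earlier. These trends were found in
Ref.~\cite{Toy} at first order in $\eps$. At large $d$ they hold for all
$0<\eps<2$.

The limits of the calculation should be kept in mind. The expansion parameter
is $1/\gamma d$, so the results are not uniform as $\eps\to2$. The size of the
correction in Eq.~(\ref{threshold}) shows that they should not be read as
quantitative predictions for $d=2$ or $3$ at finite $\eps$, and they do not
prove the hierarchy in those dimensions. The limit $d\to\infty$ is taken at
fixed $n/d$. Equation (\ref{plateau}) therefore does not decide whether the
exponents stay bounded as $n\to\infty$ at fixed $d$, as simulations suggest
\cite{Celani}. The sectors with $p>n$ or $p\ge n_c$ have not been treated.
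Within these limits, the scalar restores isotropy sector by sector for any
roughness of the velocity, but too slowly for its normalized odd moments of
order above $\sqrt d$ to remain finite.

\end{document}
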